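\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fp}{\mathbb{F}_{p}}
\newcommand{\fqt}{\mathbb{F}_{q^2}}
\newcommand{\fqn}{\mathbb{F}_{q^{2n}}}

\begin{document}

\title{A short proof of the characterization of Galois subfields of the generalized Giulietti--Korchm\'aros function field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anbar, Bassa and Beelen characterized the Galois subfields of the generalized Giulietti--Korchm\'aros function field $\mathcal C_n$, $n\ge5$, by reducing to an earlier classification for the Hermitian function field. We deduce both results directly from Maschke's theorem, with one construction for all characteristics. We also give a short proof of their genus formula.
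\end{abstract}

\noindent
AMS: 11G20, 14H25, 14H37, 20D45

\section{Introduction}

A function field of genus $g$ over $\mathbb F_\ell$ has at most $\ell+1+2g\sqrt{\ell}$ rational places, and is called maximal if equality holds. Maximality passes to subfields with the same constant field (Serre, see \cite{Lach}). Hence every group of automorphisms of a maximal function field yields another one, and one would like to know these groups and the genera of their fixed fields.

Let $q$ be a power of a prime $p$. The classical case is that of the Hermitian function field $\mathcal H=\fqt(x,y)$, where $x^q+x=y^{q+1}$, and of the stabilizer $A(P_\infty)$ of the pole of $x$. Garcia, Stichtenoth and Xing \cite{GSX} expressed the genus of the fixed field of a subgroup of $A(P_\infty)$ in terms of three abelian groups attached to it. Bassa, Ma, Xing and Yeo \cite{BMXY} determined which triples of groups occur. Recently Ma and Wang \cite{MW1} found equations for all these fixed fields; they return to $A(P_\infty)$ in \cite[Section 4]{MW2}.

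For odd $n$, the generalized Giulietti--Korchm\'aros (GGK) function field is $\mathcal C_n=\fqn(x,y,z)$, where
$$x^q+x=y^{q+1},\qquad z^m=y^{q^2}-y,\qquad m=\frac{q^n+1}{q+1}\ .$$
It equals $\mathcal H$ for $n=1$, and was shown to be maximal in \cite{GK} for $n=3$ and in \cite{GGS} in general. For $n\ge5$ all its automorphisms fix the pole $Q_\infty$ of $z$ \cite{GOS,GMP}. Anbar, Bassa and Beelen \cite[Theorem 3.6]{ABB} characterized the subgroups of the stabilizer of $Q_\infty$ for every odd $n$. They first match these subgroups with pairs consisting of a subgroup of $A(P_\infty)$ and a group of roots of unity, and then quote the classification in \cite{BMXY}. Their genus formula \cite[Theorem 4.5]{ABB} rests on two counting lemmas from \cite{GSX} and on ramification results from \cite{DO,DM}.

We prove both theorems without this reduction and without those quoted results. The point is that the quadratic condition in the characterization says exactly that a certain group is an $\fp$-vector space. A subgroup with prescribed invariants is then given by a stable complement of a subspace, and Maschke's theorem provides one. The Hermitian classification is the case $n=1$. For the genus, one commutator gives all tame ramification indices, so that automorphisms need not be counted by their orders. Apart from the description of the automorphisms, we use only textbook facts.

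The invariants we work with are those of \cite{GSX,BMXY,ABB}. Applying Maschke's theorem to an elementary abelian quotient of a $p$-group is a standard device in the theory of coprime action, see \cite[Chapter 5]{Gor}. Conjugating a cyclic complement into diagonal form, as in Lemma~\ref{lem:normal}, is done for $\mathcal H$ in \cite{MW1}, and Beelen and Montanucci \cite{BM} obtain genera for a related family from orbits on places. I rely on \cite{ABB} for the statements from \cite{BMXY,GSX} and have seen only parts of \cite{MW1,MW2}, so I claim no priority for the individual steps in the Hermitian case.

\section{A lemma on the automorphisms of the Hermitian function field}

The group $A(P_\infty)$ consists of the maps
\begin{equation}\label{eq:abc}
[a,b,c]:\quad x\mapsto a^{q+1}x+ab^qy+c,\qquad y\mapsto ay+b,
\end{equation}
with $a\in\fqt^*$, $b,c\in\fqt$ and $c^q+c=b^{q+1}$. Let $U$ be the kernel of the homomorphism $\phi:[a,b,c]\mapsto a$. It has order $q^3$. Writing $(b,c)$ for $[1,b,c]$, we have
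$$(b',c')(b,c)=(b+b',\,c+c'+b^qb')\ .$$
Thus $\psi:(b,c)\mapsto b$ is a homomorphism from $U$ onto $\fqt$. Its kernel is central in $U$, and we identify it, through $(0,c)\mapsto c$, with the additive group
$$Z=\{c\in\fqt\mid c^q+c=0\}$$
of order $q$. For $u=(b,c)$ and $u'=(b',c')$ the group law gives
\begin{equation}\label{eq:comm}
uu'=u'u\cdot(0,\,bb'^q-b'b^q)\qquad\text{and}\qquad u^p=\Bigl(0,\tbinom p2b^{q+1}\Bigr),
\end{equation}
the latter because $u^j=(jb,\,jc+\binom j2b^{q+1})$ by induction. For an additive subgroup $V\subset\fqt$ put
$$W(V)=\begin{cases}\{bb'^q-b'b^q\mid b,b'\in V\}&\text{if $p$ is odd,}\\ \{b^{q+1}\mid b\in V\}&\text{if $p=2$.}\end{cases}$$

\begin{lemma}\label{lem:elem}
Let $V\subset\fqt$ and $N\subset Z$ be additive subgroups. Then $\psi^{-1}(V)/N$ is an elementary abelian $p$-group if and only if $W(V)\subset N$.
\end{lemma}
\begin{proof}
Apply Equation \eqref{eq:comm} to $\psi^{-1}(V)$. For odd $p$, all $p$th powers are trivial and $W(V)$ is the set of commutators. For $p=2$, $W(V)$ is the set of squares, and a group in which all squares are trivial is abelian.
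\end{proof}

\section{Groups of automorphisms of the GGK function field}

Let $n\ge1$ be odd, and let $\mu\le\fqn^*$ be the cyclic group of order $m(q^2-1)=(q^n+1)(q-1)$. By \cite{GOS,GMP}, the stabilizer $B(Q_\infty)$ of $Q_\infty$ in $\mathrm{Aut}(\mathcal C_n)$ consists of the maps $[a,b,c,d]$ that act on $x,y$ as in \eqref{eq:abc} and send $z$ to $dz$, where $d\in\mu$ and $d^m=a$. We have homomorphisms
$$\pi:[a,b,c,d]\mapsto[a,b,c]\qquad\text{and}\qquad\pi_d:[a,b,c,d]\mapsto d\ .$$
We identify $\ker\pi_d$ with $U$ by means of $\pi$. For $d\in\mu$ put $t_d=[d^m,0,0,d]$, and for $M\le\mu$ put $T_M=\{t_d\mid d\in M\}$. Substitution shows that $[a,b,c,d]=t_d\,(b,c)$, so that $B(Q_\infty)=T_\mu U$, and that
\begin{equation}\label{eq:conj}
t_d^{-1}(b,c)\,t_d=(d^mb,\,d^{q^n+1}c)\ .
\end{equation}

\begin{definition}
Let $G\le B(Q_\infty)$ and $S=G\cap U$. The \emph{triple} of $G$ consists of
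$$G_0=\pi_d(G),\qquad G_2=\psi(S),\qquad G_3=S\cap Z\ .$$
\end{definition}

In \cite{ABB}, the groups $G_2$ and $G_3$ are read off from the unique Sylow $p$-subgroup of $\pi(G)$. That group is $\pi(S)$, because $S$ is the Sylow $p$-subgroup of $G$. So the two definitions agree, and the following is \cite[Theorem 3.6]{ABB}. No conjugation is needed in it.

\begin{theorem}\label{thm:main}
A triple $(M,V,N)$ equals $(G_0,G_2,G_3)$ for some $G\le B(Q_\infty)$ if and only if
\begin{enumerate}
\item[(i)] $M$ is a (necessarily cyclic) subgroup of $\mu$,
\item[(ii)] $V$ is an $\fp(M^m)$-subspace of $\fqt$,
\item[(iii)] $N$ is an $\fp(M^{q^n+1})$-subspace of $Z$ that contains $W(V)$.
\end{enumerate}
Here $\fp(M^i)$ is the field generated by the $i$th powers of the elements of $M$.
\end{theorem}
\begin{proof}
Let $(M,V,N)$ be the triple of $G$, and let $S=G\cap U$. Then (i) is clear. Conjugation by $U$ is trivial on $U/Z$ and on $Z$. So by \eqref{eq:conj}, conjugation by $[a,b,c,d]\in G$ acts on $U/Z\cong\fqt$ as multiplication by $d^m$, and on $Z$ as multiplication by $d^{q^n+1}$. It preserves $S$, hence $V$ and $N$. As a subring of a finite field is a field, $V$ and $N$ are vector spaces over the stated fields. By \eqref{eq:comm}, the elements of $W(V)$ are commutators or squares of elements of $S$, so they lie in $S\cap Z=N$.

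Conversely, assume (i)--(iii). By Lemma \ref{lem:elem},
$$E=\psi^{-1}(V)/N$$
is a vector space over $\fp$. By \eqref{eq:conj}, the group $T_M$ normalizes $\psi^{-1}(V)$, $Z$ and $N$. So it acts linearly on $E$ and preserves the subspace $Z/N$. Its order is prime to $p$, so by Maschke's theorem this subspace has a $T_M$-stable complement:
\begin{equation}\label{eq:split}
E=Z/N\oplus S/N\ .
\end{equation}
(One takes the kernel of the average of the $T_M$-conjugates of any projection onto $Z/N$.) In other words, $S$ is a subgroup of $U$, normalized by $T_M$, with $S\cap Z=N$ and $\psi(S)=V$. Then $G=T_MS$ is a group with $\pi_d(G)=M$ and $G\cap U=S$, and its triple is $(M,V,N)$.
\end{proof}

\begin{remark}
For $n\ge5$ we have $\mathrm{Aut}(\mathcal C_n)=B(Q_\infty)$, so the theorem covers all Galois subfields of $\mathcal C_n$. For $n=1$ it is \cite[Theorem 3.6]{BMXY}, as stated in \cite[Theorem 2.1]{ABB}.
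\end{remark}

We did not need the reduction step \cite[Theorem 3.5]{ABB}. For completeness we note that it, too, follows from coprimality.

\begin{proposition}
The map $G\mapsto(\pi(G),\pi_d(G))$ is a bijection from the subgroups of $B(Q_\infty)$ to the pairs $(H,M)$ with $H\le A(P_\infty)$, $M\le\mu$ and $\phi(H)=M^m$.
\end{proposition}
\begin{proof}
The pair of a subgroup satisfies $\phi(H)=M^m$ because $a=d^m$. Conversely, this equality ensures that $\Gamma=\pi^{-1}(H)\cap\pi_d^{-1}(M)$ maps onto both $H$ and $M$. Any $G$ with pair $(H,M)$ lies in $\Gamma$ and has the same images as $\Gamma$ under $\pi$ and $\pi_d$. So $[\Gamma:G]$ divides both $\#\ker\pi=m$ and $\#\ker\pi_d=q^3$, and $G=\Gamma$.
\end{proof}

\section{The genus of the fixed field}

Let $G\le B(Q_\infty)$ and $S=G\cap U$. We put
$$g_0=\#G_0,\qquad g_w=\#S=\#G_2\,\#G_3,\qquad \delta_1=\gcd(g_0,m),\qquad \delta_2=\gcd(g_0,q^n+1),$$
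so that $\#G=g_0g_w$. Since $U$ and $Z$ are normal in $B(Q_\infty)$, conjugating $G$ does not change the orders of $G_0$, $G_2$ and $G_3$. Nor does it change the genus of the fixed field $\mathcal C_n^G$.

\begin{lemma}\label{lem:normal}
After conjugation in $B(Q_\infty)$, we may assume that $T_{G_0}\le G$.
\end{lemma}
\begin{proof}
By the Schur--Zassenhaus theorem \cite[Theorem 6.2.1]{Gor}, a normal Sylow subgroup of a finite group has a complement, and all complements are conjugate. Take a complement of $S$ in $G$. Like $T_{G_0}$, it is a complement of $U$ in $\pi_d^{-1}(G_0)$, so it is conjugate to $T_{G_0}$. Conjugation leaves $G_0$ unchanged, since $\mu$ is abelian.
\end{proof}

The field $\fqn(x,y)$ has genus $q(q-1)/2$, and $x$ and $y$ have poles only at $P_\infty$, of orders $q+1$ and $q$. The function $y^{q^2}-y$ has a pole of order $q^3$ there, and simple zeros at the $q^3$ points $x=c$, $y=b$ with $(b,c)\in U$. Hence the Kummer extension $\mathcal C_n/\fqn(x,y)$ has degree $m$, is totally ramified at these $q^3+1$ places, and is unramified elsewhere \cite[Proposition 3.7.3]{Sti}. This has the following consequences.
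\begin{itemize}
\item $2g(\mathcal C_n)-2=m(q^2-q-2)+(m-1)(q^3+1)=(q^n+1)(q^2-1)-q^3-1$.
\item The place $Q_\infty$ is rational, and its valuation $v$ satisfies $v(x)=-(q^n+1)$ and $v(y)=-qm$.
\item The zeros of $z$ are $q^3$ rational places $Q_u$, one for each $u=(b,c)\in U$, determined by $x=c$, $y=b$. By \eqref{eq:abc}, $Q_u=u^{-1}(Q_{(0,0)})$ and $T_\mu$ fixes $Q_{(0,0)}$. So the stabilizer of $Q_u$ in $B(Q_\infty)=T_\mu U$ is $u^{-1}T_\mu u$.
\end{itemize}
Only $Q_\infty$ and the $Q_u$ can ramify in $\mathcal C_n/\mathcal C_n^G$. Indeed, if $\sigma=[a,b,c,d]$ lies in the inertia group of any other place, then $\sigma(z)-z$, $\sigma(y)-y$ and $\sigma(x)-x$ vanish at that place. This gives in turn $d=1$ (so $a=1$), $b=0$ and $c=0$.

The ramification index of $Q_u$ is $e_u=\#(G\cap u^{-1}T_\mu u)$, which is prime to $p$. We show that it depends only on the position of $u$ in the chain $S\le ZS\le U$. These three groups have orders $g_w$, $q\#G_2$ and $q^3$, since $ZS=\psi^{-1}(G_2)$.

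\begin{lemma}\label{lem:tame}
If $T_{G_0}\le G$, then
$$e_u=\begin{cases}g_0&\text{if }u\in S,\\ \delta_2&\text{if }u\in ZS\setminus S,\\ \delta_1&\text{if }u\in U\setminus ZS.\end{cases}$$
\end{lemma}
\begin{proof}
If $u^{-1}t_du\in G$, then $d\in G_0$. As $T_{G_0}\le G$, it follows that $e_u$ is the number of $d\in G_0$ for which the commutator
$$w=(t_d^{-1}ut_d)^{-1}u\in U$$
lies in $S$. Moreover $e_{us}=e_u$ for $s\in S$, by conjugation with $s$. So in the first two cases we may assume that $u=(0,c)$, and then $w=(0,(1-d^{q^n+1})c)$ by \eqref{eq:conj}. If $c\in G_3$, every $d$ qualifies. If $c\notin G_3$, then $w\in S$ exactly when $d^{q^n+1}=1$, because $G_3$ is a vector space over $\fp(G_0^{q^n+1})$. There are $\delta_2$ such $d$.

In the third case $u=(b,c)$ with $b\notin G_2$, and $\psi(w)=(1-d^m)b$. Since $G_2$ is a vector space over $\fp(G_0^m)$, the condition $w\in S$ forces $d^m=1$. Conversely, $w$ is trivial if $d^m=1$. There are $\delta_1$ such $d$.
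\end{proof}

The ramification numbers at $Q_\infty$ are known from \cite{DM}. They can be read off from the action on $x$ alone.

\begin{lemma}\label{lem:wild}
The different exponent of $Q_\infty$ in $\mathcal C_n/\mathcal C_n^G$ is
$$D_\infty=\#G-1+m(g_w-\#G_3)+(q^n+1)(\#G_3-1)\ .$$
\end{lemma}
\begin{proof}
The inertia group of $Q_\infty$ is $G$. Let $\tau$ be a uniformizer of the completion at $Q_\infty$, and write $\tau/\sigma(\tau)=1+h_\sigma$ for $\sigma\in G$. Hilbert's different formula gives
$$D_\infty=\sum_{\sigma\ne\mathrm{id}}v(\sigma(\tau)-\tau)=\sum_{\sigma\ne\mathrm{id}}\bigl(1+v(h_\sigma)\bigr).$$
Here $v(h_\sigma)>0$ for $\sigma\in S$ and $v(h_\sigma)=0$ otherwise, as the first ramification group is the Sylow $p$-subgroup of the inertia group \cite[Chapter IV, \S\S1--2]{Ser}. Since $p\nmid q^n+1$, Hensel's lemma lets us choose $\tau$ so that $x\tau^{q^n+1}$ is constant. For $\sigma=(b,c)\in S$ we then have
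$$(1+h_\sigma)^{q^n+1}=\frac{\sigma(x)}{x}=1+\frac{b^qy+c}{x}\ ,$$
and so $v(h_\sigma)=v\bigl((b^qy+c)/x\bigr)$. This is $m$ for the $g_w-\#G_3$ elements with $b\ne0$, and $q^n+1$ for the $\#G_3-1$ elements with $b=0$ and $c\ne0$.
\end{proof}

Adding up these contributions gives \cite[Theorem 4.5]{ABB}.

\begin{theorem}\label{thm:genus}
The fixed field of any $G\le B(Q_\infty)$ has genus
$$g(\mathcal C_n^G)=\frac{q^2(q^n+1)-q^3\delta_1-q(\delta_2-\delta_1)\#G_2+(\delta_2-m)g_w-(q^n+1-m)\#G_3}{2\#G}\ .$$
\end{theorem}
\begin{proof}
By Lemma \ref{lem:normal} we may apply Lemma \ref{lem:tame}, which gives
$$\sum_{u\in U}(e_u-1)=\#G+\delta_2(q\#G_2-g_w)+\delta_1(q^3-q\#G_2)-q^3\ .$$
Insert this and Lemma \ref{lem:wild} into the Riemann--Hurwitz formula
$$(q^n+1)(q^2-1)-q^3-1=\#G\,\bigl(2g(\mathcal C_n^G)-2\bigr)+D_\infty+\sum_{u\in U}(e_u-1)\ .$$
We obtain
$$2\#G\;g(\mathcal C_n^G)=(q^n+1)(q^2-\#G_3)-m(g_w-\#G_3)-\delta_2(q\#G_2-g_w)-\delta_1(q^3-q\#G_2)\ ,$$
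and the right-hand side is the stated numerator.
\end{proof}

\begin{remark}
For $n=1$ we have $m=\delta_1=1$, and the numerator factors as $(q-\#G_3)\bigl(q-(\delta_2-1)\#G_2\bigr)$. So the argument also proves \cite[Theorem 4.4]{GSX}.
\end{remark}

\end{document}
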